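\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\O{\mathcal O}
\def\Om{\Omega}
\def\ve{\varepsilon}
\def\de{\delta}
\def\m{\mathfrak m}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Continuous families of Stein domains through a singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Runge problem asks whether the members of a continuously increasing family of Stein domains remain Runge in one another when their boundaries cross a singular point. We give a positive answer, in every dimension, for three kinds of isolated singularities: log terminal points, log canonical points with a single log canonical place, and Hilbert modular cusps. For the first two kinds we also prove that the hull of a neighbourhood of a compact set is a neighbourhood of its hull. The problem for arbitrary singularities is not settled here.
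\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal complex space of dimension $n\ge2$ with isolated singularities. If $U\subset X$ is a Stein open set and $K\subset U$ is compact, we write $\widehat K_U$ for the hull of $K$ with respect to $\O(U)$. A Stein open subset $V$ of $U$ is \emph{Runge} in $U$ if $\O(U)$ has dense image in $\O(V)$. Equivalently, $\widehat K_U=\widehat K_V$ for every compact $K\subset V$.

\begin{defn}
An increasing family $(\Om_t)_{0\le t\le1}$ of open subsets of $X$ is \emph{continuous} if $\Om_t=\bigcup_{s<t}\Om_s$ for $t>0$, and $\Om_t$ is the interior of $\bigcap_{s>t}\Om_s$ for $t<1$.
\end{defn}

Docquier and Grauert \cite{DG} proved that on a manifold, any two members of a continuous family of Stein open sets form a Runge pair. The \emph{Runge problem} is to decide whether this survives when the boundary of $\Om_t$ passes through a singular point; see \cite{FN} and \cite[Problem 4.2.1]{BFGK}. A companion question \cite[Problem 4.2.2]{BFGK} is whether the hull of a neighbourhood of a compact set $K$ is a neighbourhood of the hull of $K$. Some irreducibility is needed there, as one sees by taking two planes which meet at a point and a circle in one of them.

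The answer is known to be positive for sublevel sets of a plurisubharmonic function on a Stein space \cite{Na}, \cite{FN}. For general families, the classical proof moves the hull by holomorphic vector fields, and these all vanish at an isolated singular point. The same obstacle appears in the Levi problem, surveyed in \cite{Co}. That problem was solved for isolated singularities in \cite{AN}, but Kusakabe and Ohsawa \cite{KO} recently showed that it has a negative answer in general, starting from a cusp singularity.

We shall deal with two classes of singular points. Below, $|x|$ is the norm in a local embedding centred at the point under study. A smooth positive volume form has \emph{semipositive Ricci curvature} if its density in holomorphic coordinates is $e^{-\phi}$ with $\phi$ plurisubharmonic.

\begin{defn}
A singular point $p$ is \emph{parabolic} if a punctured neighbourhood of $p$ carries a volume form $\mu$ with semipositive Ricci curvature, which has infinite mass near $p$ and satisfies
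$$\mu(\{r<|x|<r_0\})=O(\log(1/r))\quad\text{as } r\to0 .$$
\end{defn}

{\bf Remarks.} Suppose that $\omega$ generates $lK_X$ near $p$, and let $\mu_0=|\omega|^{2/l}$. On a resolution with normal crossing exceptional divisor $\sum E_i$, the density of $\mu_0$ is comparable to $\prod|z_i|^{2a_i}$, where $E_i=\{z_i=0\}$ and the $a_i$ are the discrepancies.
\begin{enumerate}[(a)]
\item If one $a_i$ equals $-1$ and the others are larger, then $p$ is parabolic, with $\mu=\mu_0$. These are the log canonical points with a single log canonical place. They include the simple K3 singularities.
\item Log terminal points, where all $a_i>-1$, are parabolic. Take a resolution by blow-ups over $p$ and a divisor $D=\sum d_iE_i$ with $-D$ relatively ample. After perturbing $D$ and passing to a multiple, $b=\min(a_i+1)/d_i$ is attained only once, and $\O(-D)$ is generated by finitely many functions $g_j$. Then take $\mu=(\sum|g_j|^2)^{-b}\mu_0$.
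\item In particular, every hypersurface singularity $\{F_d+F_{d+1}+\cdots=0\}\subset\C^{n+1}$ is parabolic when $2\le d\le n+1$ and the form $F_d$ defines a smooth projective hypersurface. The higher order terms are arbitrary.
\end{enumerate}

\begin{defn}\label{cusp}
Let $\Lambda\subset\R^n$ be a lattice, and let $\Gamma$ be a discrete group of rank $n-1$ of positive diagonal matrices of determinant $1$ which preserve $\Lambda$. For $y\in(0,\infty)^n$ put $T(y)=(y_1\cdots y_n)^{1/n}$. The quotient of the tube $\{x+iy: T(y)>1\}$ by $\Lambda\rtimes\Gamma$ becomes a normal complex space when one point is added at $T=\infty$, see \cite{Fr}. This point is called a \emph{Hilbert modular cusp}.
\end{defn}

Our main result is the following.

\begin{theorem}\label{runge}
Assume that each singular point of $X$ is parabolic or is a Hilbert modular cusp. Let $(\Om_t)$ be a continuous family of Stein open subsets of $X$. Then $\Om_s$ is Runge in $\Om_t$ whenever $s<t$.
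\end{theorem}

The theorem applies, for instance, to the Baily--Borel compactification of a Hilbert modular variety, whose singularities are cusps and isolated quotient points. It is a partial solution of the Runge problem: we do not treat the remaining log canonical points, general isolated singularities, or singular sets of positive dimension.

At parabolic points, a decreasing sequence can replace the continuous family.

\begin{theorem}\label{sequence}
Let $U_1\supset U_2\supset\cdots$ be Stein open subsets of $X$, let $\Om$ be the interior of their intersection, and let $K\subset\Om$ be compact. Then every regular or parabolic point of $\bigcap_j\widehat K_{U_j}$ belongs to $\Om$.
\end{theorem}

\begin{cor}\label{hulls}
Assume that $X$ is Stein and that all its singular points are parabolic.
\begin{enumerate}[(a)]
\item The interior of a decreasing intersection of Stein open subsets of $X$ is Stein.
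\item If $L$ is a compact neighbourhood of a compact set $K$, then $\widehat L_X$ is a neighbourhood of $\widehat K_X$.
\end{enumerate}
\end{cor}

Theorem \ref{sequence} comes from two statements which pull in opposite directions. The first holds at every isolated normal singularity. It says that if the boundaries of the $U_j$ approach $p$, then vanishing to high order at $p$ no longer forces a function to be small on $\Om$. It is an analytic counterpart of Chevalley's lemma on decreasing sequences of ideals in a complete local ring \cite{Ch}. We write $\m$ for the maximal ideal at $p$.

\begin{theorem}\label{chevalley}
Every singular point $p$ of $X$ has arbitrarily small connected Stein neighbourhoods $B$ with the following property. Let $B\supset U_1\supset U_2\supset\cdots$ be Stein neighbourhoods of $p$, and suppose that $p$ is not in the interior $\Om$ of their intersection. Then there are $f\in\O(B)$, $f\not\equiv0$, and functions $f_k\in\O(U_{j_k})$ with germ in $\m^k$, such that $f_k\to f$ locally uniformly on $\Om$.
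\end{theorem}

The second says that when $p$ lies in the hull of $K$, a plurisubharmonic function which is very negative near $p$ cannot be too close to $0$ near $K$.

\begin{prop}\label{twoconstants}
Let $B$ be a connected Stein neighbourhood of a singular point $p$ which contains no other singular point. Let $\mu$ be a volume form on $B\setminus\{p\}$ with semipositive Ricci curvature and infinite mass near $p$. Let $L\subset B\setminus\{p\}$ be a compact neighbourhood of a compact set $K$. Then there is $c>0$ such that
$$\|u\|_{L^2(L,\mu)}\ \ge\ \frac{c}{1+\mu(B\setminus N)}$$
whenever
\begin{enumerate}[(i)]
\item $W\subset B$ is a Stein open set with $L\subset W$ and $p\in\widehat K_W$;
\item $N\subset B$ is a compact neighbourhood of $p$;
\item $u\le0$ is plurisubharmonic on $W\setminus\{p\}$, and $u\le-1$ on $(W\cap N)\setminus\{p\}$.
\end{enumerate}
\end{prop}

The proof of Theorem \ref{chevalley} uses Skoda's division theorem, in the spirit of the $L^2$ methods applied to singular spaces in \cite{FN}. Proposition \ref{twoconstants} rests on the twisted estimate of Ohsawa and Takegoshi \cite{OT}, in the form given by Demailly \cite{De1}. At a cusp the volume grows too fast for Theorem \ref{chevalley} to be enough. There we build the test function from a boundary distance measured along group orbits, a device which goes back to Hirschowitz \cite{Hi}.

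\section{Proof of Theorem \ref{chevalley}}

We use the Oka--Weil theorem freely. It shows in particular that for Stein open sets $V\subset U$,
\begin{equation}\label{ow}
\widehat K_U\subset V\quad\Longrightarrow\quad\widehat K_V=\widehat K_U .
\end{equation}
We also use that $\widehat K_U$ has a basis of Stein neighbourhoods. The next lemma is the classical argument of Cartan and Thullen.

\begin{lemma}\label{flow}
Let $U\subset X$ be a Stein open set and $K\subset U$ be compact. Let $\Phi_s$, $0\le s\le1$, be a continuous family of holomorphic maps from a neighbourhood of $\widehat K_U$ to $X$, with $\Phi_0=\mathrm{id}$. If $\Phi_s(K)\subset U$ for all $s$, then $\Phi_s(\widehat K_U)\subset U$ for all $s$.
\end{lemma}

\begin{proof}
The set of $s$ with $\Phi_s(\widehat K_U)\subset U$ is open and contains $0$. For such $s$ and $f\in\O(U)$, apply the Oka--Weil theorem to $f\circ\Phi_s$. It shows that $\Phi_s(\widehat K_U)$ lies in the hull of $\bigcup_t\Phi_t(K)$, which is a fixed compact subset of $U$. Hence the set is also closed.
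\end{proof}

Now fix a singular point $p$. Choose a small connected neighbourhood $B$ of $p$, with no other singular point, and a finite map $\pi=(x_1,\dots,x_n)$ of $B$ onto a polydisc centred at $0$, with $\pi^{-1}(0)=\{p\}$. Choose a bounded function $z\in\O(B)$ which separates the points of a generic fibre, and let $\de$ be its discriminant. We view $\de$ as a function both on the polydisc and on $B$. Then $\de\not\equiv0$, $|\de|\le C|\pi|$, and $\pi$ is unramified where $\de\ne0$.

For $v\in\C^n$ put
$$D_v=\de\sum_i v_i\frac{\partial}{\partial x_i},\qquad \theta=\de\,\frac{\partial}{\partial x_1}\wedge\dots\wedge\frac{\partial}{\partial x_n}.$$
Outside a set of codimension two, $\pi$ has the local form $(u_1^e,u_2,\dots,u_n)$, and $u_1^e$ divides $\de$ when $e>1$. So $D_v$ and $\theta$ are holomorphic on $B\setminus\{p\}$. By normality $D_v$ is a derivation of $\O_B$. It therefore has a local flow, and this flow fixes $p$.

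Let $\nu\ge1$ be the order of $\de$ at $0$. After rescaling the $x_i$, we may assume that one monomial of the lowest homogeneous part of $\de$ dominates the sum of the others on the unit torus $\mathbb T$. Then there is $c_0>0$ such that, for small $r$,
\begin{equation}\label{size}
|\de(x)|\ge c_0r^\nu\quad\text{whenever }\operatorname{dist}(x,r\mathbb T)\le c_0r .
\end{equation}

For the rest of this section, $U_j$ and $\Om$ are as in Theorem \ref{chevalley}. We write $J_kf$ for the class of $f$ in the finite dimensional space $\O_p/\m^k$.

\begin{lemma}\label{jets}
There is an integer $k$ for which no estimate
\begin{equation}\label{cauchy}
\|J_kf\|\le A\sup_L|f|\qquad(j\ge1,\ f\in\O(U_j))
\end{equation}
holds with a constant $A$ and a compact set $L\subset\Om$.
\end{lemma}

\begin{proof}
Put $N=\nu+2$ and $M=N(n+2)$, and choose $k$ such that
$$\m^k\subset(x_1,\dots,x_n)^{\nu(M+1)+1}.$$
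Suppose that \eqref{cauchy} holds. Fix a compact neighbourhood $L'\subset\Om$ of $L$. The constants below do not depend on $j$ or $r$.

\emph{Step 1. There are arbitrarily small $r>0$ for which some $U_j$ omits a point $q$ with $\pi(q)\in r\mathbb T$.} Otherwise, for some $r_0$, the compact set $E=\bigcup_{0\le r\le r_0}\pi^{-1}(r\mathbb T)$ lies in every $U_j$. Let $P_r$ be the preimage of the closed polydisc of radius $r$. If $r\le r_0$ and $P_r\subset U_j$, then $P_r\subset\widehat E_{U_j}$, because the maximum of $|f|$ on the fibres of $\pi$ is plurisubharmonic. So the set of such $r$ is open and closed in $[0,r_0]$. Hence $P_{r_0}\subset U_j$ for all $j$, contrary to $p\notin\Om$.

Fix such $r,j,q$. Let $H$ be the hull of $L'\cup\{p\}$ in $U_j$, and put
$$h=(h_0,\dots,h_n)=\bigl(z-z(q),\,x_1-x_1(q),\dots,x_n-x_n(q)\bigr).$$

\emph{Step 2. If $r$ is small, then $|h|\ge r^N$ on $H$.} Choose $\ve>0$ such that, for $|v|\le\ve$, the map $\exp D_v$ is defined near the hull of $L'\cup\{p\}$ in $B$ and sends $L'$ into $\Om$. By Lemma \ref{flow} it sends $H$ into $U_j$.

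Let $S$ be the sheet through $q$ over the ball of centre $\pi(q)$ and radius $c_1r^\nu$, where $c_1=c_0\min(\ve,1)$. Let $y\in S$ and $e=\pi(q)-\pi(y)$. The lift to $S$ of the segment from $\pi(y)$ to $\pi(q)$ is traced by the flow of $D_e$ at the complex times
$$\tau(s)=\int_0^s\frac{du}{\de(\pi(y)+ue)},\qquad 0\le s\le1 .$$
By \eqref{size}, $|\tau(s)e|\le\ve$. Thus $q=(\exp D_v)(y)$ with $|v|\le\ve$. Since $q\notin U_j$, we get $S\cap H=\emptyset$.

Now let $y\in H$ satisfy $|\pi(y)-\pi(q)|<r^N$, and let $y'\in S$ be in the same fibre. Then $y\ne y'$, so $|z(y)-z(y')|\ge c|\de(y)|\ge cc_0r^\nu$. Cauchy's estimate on the ball of radius $c_0r$ gives $|z(y')-z(q)|\le Cr^{N-1}=Cr^{\nu+1}$. Hence $|h_0(y)|\ge r^N$.

\emph{Step 3. Division.} Let $W\subset U_j$ be a Stein neighbourhood of $H$ on which $|h|>r^N/2$. We have $|h|\ge|\pi|/2$ where $|\pi|\ge2|\pi(q)|$. Therefore $|h|\ge c|\pi|^N$ on all of $W$, and $|\de|^M|h|^{-n-2}\le C$ there.

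We use Skoda's theorem \cite{Sk}, \cite[Ch.~VIII, \S9]{De2} in the following form. \emph{Let $h_0,\dots,h_n$ be holomorphic functions without common zeros on a Stein manifold of dimension $n$, and let $\sigma$ be a holomorphic $n$-form with $I=\int|\sigma|^2|h|^{-2n-4}<\infty$. Then $\sigma=\sum h_i\sigma_i$, where the $\sigma_i$ are holomorphic $n$-forms with $\sum\int|\sigma_i|^2|h|^{-2n-2}\le(n+1)I$.}

Apply this on $W\setminus\{\de=0\}$ to $\sigma=\de^Mdx_1\wedge\dots\wedge dx_n$. We get forms with $\int|\sigma_i|^2\le C$, which extend holomorphically to $W\setminus\{p\}$. The contractions $g_i=\langle\theta,\sigma_i\rangle$ extend to $W$ by normality. Since $L'\subset W\setminus\{p\}$, they satisfy
$$\de^{M+1}=\sum_ih_ig_i,\qquad \sup_L|g_i|\le C .$$

The $g_i$ are uniform limits, near $H$, of functions in $\O(U_j)$. So \eqref{cauchy} gives $\|J_kg_i\|\le C$. Fix a subspace $\mathcal P\subset\O(B)$ which $J_k$ maps isomorphically onto $\O_p/\m^k$, and let $Q_i\in\mathcal P$ satisfy $J_kQ_i=J_kg_i$. The function
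$$G=\de^{M+1}-\sum_ih_iQ_i$$
has its germ in $\m^k$, and it stays in a bounded subset of a fixed finite dimensional subspace of $\O(B)$. Consequently $|G|\le C|\pi|^{\nu(M+1)+1}$ on a fixed neighbourhood of $p$. At the point $q$ this gives
$$(c_0r^\nu)^{M+1}\le|\de(q)|^{M+1}=|G(q)|\le Cr^{\nu(M+1)+1},$$
which is false for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chevalley}]
Let $\mathcal R$ be the direct limit of the spaces $\O(U_j)$, with the seminorms $\sup_L|f|$ for compact $L\subset\Om$. Let $\widehat\O_p$ be the completed local ring. Let $\mathcal E$ be the space of linear forms on $\widehat\O_p$ which vanish on some power of the maximal ideal. The algebraic dual of $\mathcal E$ is $\widehat\O_p$.

Let $\mathcal N\subset\mathcal E$ consist of the forms which are continuous on $\mathcal R$. By Lemma \ref{jets}, $\mathcal N\ne\mathcal E$. So the annihilator $I\subset\widehat\O_p$ of $\mathcal N$ is not zero. Multiplication by an element of $\O(B)$ is continuous on $\mathcal R$, and so is each $D_v$. It follows that $I$ is an ideal and that $D_vI\subset I$.

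By normality, $\widehat\O_p$ is an integral domain. It is finite over $\C[[x_1,\dots,x_n]]$, so $I$ contains a nonzero power series $g(x)$. Write $\partial_i=\partial/\partial x_i$. The identity
$$\de\,\partial_i(\de^{l}\partial^\alpha g)=l(\partial_i\de)\,\de^{l}\partial^\alpha g+\de^{l+1}\partial_i\partial^\alpha g$$
shows by induction that $\de^{|\alpha|}\partial^\alpha g\in I$ for all $\alpha$. Some $\partial^\alpha g$ is a unit. Hence $I$ contains a power $f$ of $\de$.

A continuous linear form on $\mathcal R$ which vanishes on $\ker J_k$ factors through $\O_p/\m^k$. It thus comes from $\mathcal N$, and vanishes on $f$. By the Hahn--Banach theorem, $f$ lies in the closure of $\ker J_k$ for every $k$. Exhausting $\Om$ by compact sets, we obtain the sequence $f_k$.
\end{proof}

\section{Proofs of Proposition \ref{twoconstants}, Theorem \ref{sequence} and Corollary \ref{hulls}}

We recall two facts about a Stein space \cite{Na}, \cite{FN}. Every plurisubharmonic function is a decreasing limit of smooth ones, and its maximum on the hull of a compact set equals its maximum on that set. We also need the estimate of \cite[\S3]{De1}, applied to the anticanonical bundle.

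\begin{lemma}\label{twisted}
Let $\mu$ be a volume form with strictly positive Ricci curvature on a Stein manifold. Let $\tau,\lambda$ be smooth, positive and bounded functions such that
$$\Theta:=-i\partial\bar\partial\tau-\lambda^{-1}i\partial\tau\wedge\bar\partial\tau\ge0 .$$
Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\le\beta\,\Theta$, where $\beta\ge0$ is integrable. Then there is $v$ with $\bar\partial v=\alpha$ and
$$\int\frac{|v|^2}{\tau+\lambda}\,d\mu\le2\int\beta\,d\mu .$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{twoconstants}]
Multiplying $\mu$ by $e^{-\phi}$, with $\phi$ bounded and strictly plurisubharmonic, changes it by a bounded factor and makes its Ricci curvature strictly positive. On a relatively compact open subset of $B$ we can take $0\le\phi\le1$. So Lemma \ref{twisted} applies to $\mu$ on such sets, with $2e$ in place of $2$.

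Replace $u$ by $\max(u,-1)$. This function is constant near $p$, hence plurisubharmonic on $W$. Next replace $W$ by a relatively compact Stein neighbourhood of $\widehat L_W$. By \eqref{ow}, condition (i) still holds. Approximating $u$ from above and subtracting small constants, we may assume that $u$ is smooth.

Let $m=\mu(B\setminus N)$, which we may suppose finite. It is enough to show that $k\le C(1+m)$ for every number $k\ge16$ with $k\|u\|_{L^2(L,\mu)}\le1$. Put $\psi=ku-2$. Then $\|\psi\|_{L^2(L,\mu)}\le C$, and $\psi\le-k-2$ on $W\cap N$. For even integers $s\in[k/2,k]$, the sets $S_s=\{|\psi+s|<1\}$ are disjoint subsets of $W\setminus N$. So we can choose $s$ with
$$\mu(S_s)\le8m/k .$$

Following \cite{De1}, put
$$\sigma=\log(e^\psi+e^{-s}),\qquad\tau=-\sigma+\log(-\sigma),\qquad\lambda=(1-\sigma)^2 .$$
Then $\max(\psi,-s)\le\sigma\le-1$, so $\tau+\lambda\le C\min(\psi^2,s^2)$. A direct computation gives
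$$\Theta=\Bigl(1+\frac1{|\sigma|}\Bigr)i\partial\bar\partial\sigma\ \ge\ \frac{e^{\psi+s}}{(1+e^{\psi+s})^2}\,i\partial\psi\wedge\bar\partial\psi .$$
The last coefficient is at least $1/6$ on $S_s$.

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Remove from $W$ the zero set of a nonzero function in $\O(B)$ which vanishes at $p$. On the resulting Stein manifold, Lemma \ref{twisted} gives $v$ with $\bar\partial v=\bar\partial\chi(\psi+s)$ and
\begin{equation}\label{vest}
\int\frac{|v|^2}{\min(\psi^2,s^2)}\,d\mu\le C\mu(S_s)\le\frac{Cm}{k}.
\end{equation}
The function $F=\chi(\psi+s)-v$ is holomorphic, and locally square integrable on $W\setminus\{p\}$. So it extends holomorphically to $W\setminus\{p\}$, and then to $W$ by normality. Near $p$, the function $1-F=v$ is square integrable for a measure of infinite mass. Hence $F(p)=1$.

By \eqref{vest} and the Cauchy--Schwarz inequality, $\int_L|v|\,d\mu\le C\sqrt{m/k}$. By Chebyshev's inequality, $\int_L\chi(\psi+s)\,d\mu\le C/k^2$. Since $p\in\widehat K_W$,
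$$1=|F(p)|\le\sup_K|F|\le C\int_L|F|\,d\mu\le C\bigl(\sqrt{m/k}+k^{-2}\bigr).$$
Therefore $k\le C(1+m)$.
\end{proof}

The next lemma disposes of the regular points and makes the question local at the singular ones.

\begin{lemma}\label{local}
In the situation of Theorem \ref{sequence}, let $p\in\bigcap_j\widehat K_{U_j}$ and suppose that $p\notin\Om$. Then $p$ is singular. Moreover, if $B$ is a Stein neighbourhood of $p$ with no other singular point, there is a compact set $K'\subset B\cap\Om$ whose hull in $B\cap U_j$ contains $p$ for every $j$.
\end{lemma}

\begin{proof}
Put $F=\bigcap_j\widehat K_{U_j}$, and let $x\in F$ be regular. Choose $n$ holomorphic vector fields on $U_1$ which span the tangent space at $x$. Let $\Phi_\tau$, $\tau\in\C^n$, be the composition of their flows. For small $\tau$ it is defined near $\widehat K_{U_1}$ and sends $K$ into $\Om$. By Lemma \ref{flow}, $\Phi_\tau(x)\in U_j$ for all $j$. Hence $x\in\Om$.

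Now choose an $\O(U_1)$-convex compact neighbourhood $Q\subset (B\cap U_1)\setminus K$ of $p$. By the first part, $F\cap\partial Q\subset\Om$. Let $K'$ be a compact neighbourhood of this set in $B\cap\Om$. For large $j$ we have $\widehat K_{U_j}\cap\partial Q\subset K'$. Rossi's local maximum principle \cite{Ro} gives
$$|f(p)|\le\max_{\widehat K_{U_j}\cap\partial Q}|f|\qquad(f\in\O(U_j)).$$
The compact set $\widehat K_{U_j}\cap Q$ is $\O(U_j)$-convex, so this inequality extends to $f\in\O(B\cap U_j)$ by approximation. This proves the claim for large $j$, and hence for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
By Lemma \ref{local}, it remains to exclude a parabolic point $p\in\bigcap_j\widehat K_{U_j}$ outside $\Om$. Take $B$ as in Theorem \ref{chevalley}, so small that $\mu$ is defined on a neighbourhood of $\overline B\setminus\{p\}$. By Lemma \ref{local} again, we may assume that $U_1\subset B$. Let $L\subset\Om$ be a compact neighbourhood of $K$, and let $f_k\to f$ be given by Theorem \ref{chevalley}. After multiplying by a constant, $\sup_L|f_k|<1$ for all $k$.

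The Stein open set $W=\{x\in U_{j_k}:|f_k(x)|<1\}$ contains the hull of $L$ in $U_{j_k}$. So $p\in\widehat K_W$ by \eqref{ow}. Let $k\ge2$. If $r$ is small enough, depending on $k$, then $|f_k|\le r^{k-1}$ on $N=\{|x|\le r\}$. Apply Proposition \ref{twoconstants} to
$$u=\frac{\log|f_k|}{(k-1)\log(1/r)} .$$
As $p$ is parabolic, we get
$$\bigl\|\log|f_k|\bigr\|_{L^2(L,\mu)}\ge\frac{c\,(k-1)\log(1/r)}{1+\mu(B\setminus N)}\ge c'(k-1),$$
with $c'>0$ independent of $k$.

On the other hand, $f_k\to f$ on the manifold $\Om$, and $f$ vanishes on no open set. By the compactness theorem for plurisubharmonic functions, $\log|f_k|$ is bounded in $L^2_{loc}(\Om)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hulls}]
(a) With the notation of Theorem \ref{sequence}, the $\O(\Om)$-hull of $K$ is a closed subset of $\bigcap_j\widehat K_{U_j}$, which is a compact subset of $\Om$. So $\Om$ is holomorphically convex, hence Stein.

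(b) Let $(U_j)$ be a decreasing basis of Stein neighbourhoods of $\widehat L_X$. Then $\Om$ is the interior of $\widehat L_X$, and it contains $K$. By \eqref{ow}, $\widehat K_{U_j}=\widehat K_X$ for all $j$. Theorem \ref{sequence} gives $\widehat K_X\subset\Om$.
\end{proof}

\section{Proof of Theorem \ref{runge}}

We first study a cusp $p$, with the notation of Definition \ref{cusp}. The function $-\log T$ is plurisubharmonic, so the sets $\{T>a\}\cup\{p\}$, for large $a$, form a basis of Stein neighbourhoods of $p$. After rescaling $\Lambda$, we may assume that $B=\{T>1\}\cup\{p\}$ is one of them. Lebesgue measure descends to a Ricci flat volume form $\mu$ on $B\setminus\{p\}$, and by homogeneity
\begin{equation}\label{volume}
\mu(\{T<R\})=\mathrm{const}\cdot(R^n-1).
\end{equation}
For an open neighbourhood $U\subset B$ of $p$, let $R(U)$ be the least $R\ge1$ such that $\{T>R\}\subset U$.

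\begin{lemma}\label{barrier}
Let $L'\subset B\setminus\{p\}$ be a compact neighbourhood of a compact set $L$. There is $A\ge1$ with the following property. Let $U\subset B$ be a Stein open set containing $L'\cup\{p\}$, with $R:=R(U)\ge A$. Then there are a neighbourhood $W$ of $\widehat L_U$ and a plurisubharmonic function $u\le0$ on $W\setminus\{p\}$ such that
$$u\le-1\ \text{ where }T\ge3R,\qquad u\ge-\frac{A(\log R)^n}{R}\ \text{ where }T\le R/A .$$
\end{lemma}

\begin{proof}
Let $\widetilde U$ and $\widetilde L$ be the preimages of $U$ and $L$ in the tube. The open set $\widetilde U\subset\C^n$ is pseudoconvex. For $z=x+iy$ put $m(y)=\min y_i$ and $M(y)=\sum y_i$. On the tube,
\begin{equation}\label{mM}
mM^{n-1}\ge T^n>1,\qquad m^{n-1}M\le nT^n .
\end{equation}

Choose linearly independent vectors $\lambda_1,\dots,\lambda_n\in\Lambda$ with positive coordinates. For $w\in(\C^*)^n$, the point
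$$w\cdot z=z+\frac1{2\pi i}\sum_k(\log w_k)\lambda_k$$
is well defined modulo $\Lambda$. Consider
$$\mathcal U=\{(z,w)\in\C^n\times\C^n:\ w_1\cdots w_n=0\ \text{ or }\ w\cdot z\in\widetilde U\}.$$
If $(z,w)$ stays bounded and some $w_k\to0$, all coordinates of $\operatorname{Im}(w\cdot z)$ tend to $+\infty$. So $\mathcal U$ is open. Its boundary lies in $\{w_1\cdots w_n\ne0\}$, and therefore $\mathcal U$ is pseudoconvex. For $z\in\widetilde U$, let $d(z)$ be the radius of the largest polydisc $P$ centred at $(1,\dots,1)$ with $\{z\}\times P\subset\mathcal U$. Then $-\log d$ is plurisubharmonic and $\Lambda$-invariant. It has three further properties.

(a) \emph{If $d(z)>2$, then $R\le CT(y)$.} Let $\mathcal C$ be the open set of those $y'$ for which $\R^n+iy'\subset\widetilde U$. The tube over $\mathcal C$ is the intersection of the real translates of $\widetilde U$, so it is pseudoconvex. Thus the components of $\mathcal C$ are convex. Let $\mathcal C_0$ be the component containing $\{T>R\}$. It is $\Gamma$-invariant and, by convexity, stable under adding vectors with nonnegative coordinates.

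If $d(z)>2$, then $\{z\}\times\{|w_k|\le1\ \forall k\}\subset\mathcal U$. So $\mathcal C$ contains the ray $y+[0,\infty)\lambda_1$, and $y\in\mathcal C_0$. The group $\Gamma$ is cocompact among positive diagonal matrices of determinant $1$. Hence every $y'$ with $T(y')\ge CT(y)$ dominates some $\gamma y$, $\gamma\in\Gamma$, in all coordinates. Such a $y'$ lies in $\mathcal C_0$, which proves (a).

(b) \emph{If $T(y)\ge3R$, then $d(z)\ge e^{am(y)}-1$, with a fixed $a>0$.} Indeed, if $a$ is small and $|w_k|\le e^{am(y)}$ for all $k$, then $\operatorname{Im}(w\cdot z)\ge y/2$ in all coordinates.

(c) \emph{On $\widetilde L$ we have $d(z)\ge c\,m(y)$, where $c>0$ depends only on $L$ and $L'$.} Modulo $\Lambda$, write $z=\gamma z_0$ with $z_0$ in a fixed compact set. The set $\widetilde U$ contains a polydisc of fixed radius $\ve$ about $z_0$. So it contains the polydisc of radius $\ve\min\gamma_i$ about $z$. As $\min\gamma_i\le1$ is comparable to $m(y)$, (c) follows. The same bound holds over any compact subset of $U\setminus\{p\}$, with another constant.

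Now put $\eta=R^{-n-1}$ and
$$\psi=-\log d-\eta M-n\log(1/\eta).$$
By \eqref{mM},
$$\log(1/m)\le(n-1)\log M\le\eta M+(n-1)\log(1/\eta)+C .$$
So if $R$ is large, (b) and (c) show that $\psi\le-1$ on $\widetilde L\cup\{T\ge3R\}$. By (c), $\psi\circ\gamma\to-\infty$ locally uniformly on $\widetilde U$ as $\gamma\to\infty$ in $\Gamma$. Hence
$$\psi^*=\max\bigl(-1,\ \sup_{\gamma\in\Gamma}\psi\circ\gamma\bigr)$$
defines a plurisubharmonic function on $U$, equal to $-1$ near $p$ and on $L$. It then equals $-1$ on $\widehat L_U$. Let $W=\{\psi^*<0\}$, and on $W\setminus\{p\}$ put
$$\Psi=\sum_{\gamma\in\Gamma}\max(\psi,-m)\circ\gamma .$$
Each term is negative and plurisubharmonic, because $-m$ is convex.

To estimate the sum, note that $M(\gamma y)\le S$ forces all $\log(\gamma y)_i$ to lie between $-(n-1)\log S$ and $\log S$. So for $S\ge2$,
\begin{equation}\label{count}
\#\{\gamma\in\Gamma:\ M(\gamma y)\le S\}\le C(\log S)^{n-1}.
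\end{equation}
By \eqref{mM}, $m\le(nT^n/M)^{1/(n-1)}$. Summing over dyadic ranges of $M$, we see that $\sum_\gamma m(\gamma y)$ converges locally uniformly. So $\Psi$ is plurisubharmonic. The same summation shows that when $T(y)\le R$, the terms with $M(\gamma y)>1/\eta$ contribute at least $-C(\log R)^{n-1}$.

Suppose that $T(y)\le R/A$, with $A$ large. By (a), $d(\gamma z)\le2$ for all $\gamma$. So each term with $M(\gamma y)\le1/\eta$ is at least $-C\log R$. With \eqref{count}, this gives $\Psi\ge-C(\log R)^n$.

Suppose finally that $T(y)\ge3R$. By cocompactness, $m(\gamma y)\ge R/C$ for some $\gamma$. By (b), the corresponding term is at most $-c'R$ when $R$ is large. Hence $\Psi\le-c'R$. The function $u=\Psi/(c'R)$ has the required properties.
\end{proof}

To combine several of these functions we need domains with prescribed values of $R(U)$. This is where the continuity of the family is used.

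\begin{lemma}\label{nocusp}
Let $(\Om_t)$ be a continuous family of Stein open subsets of $X$, let $t_0<1$, and let $K\subset\Om_{t_0}$ be compact. If a Hilbert modular cusp $p$ lies in $\widehat K_{\Om_t}$ for all $t>t_0$, then $p\in\Om_{t_0}$.
\end{lemma}

\begin{proof}
Suppose that $p\notin\Om_{t_0}$, and put $U_t=B\cap\Om_t$. By Lemma \ref{local}, we may assume that $K\subset U_{t_0}$ and $p\in\widehat K_{U_t}$ for all $t>t_0$. In $U_{t_0}$, choose a compact neighbourhood $L$ of $K$ and a compact neighbourhood $L'$ of $L$.

The function $t\mapsto R(U_t)$ is finite and nonincreasing on $(t_0,1)$. It is continuous from the left, because the sets $\{T\ge R\}\cup\{p\}$, $R>1$, are compact and $\Om_t=\bigcup_{s<t}\Om_s$. It is continuous from the right, and tends to $\infty$ as $t\downarrow t_0$, because $\Om_t$ is the interior of $\bigcap_{s>t}\Om_s$. So it takes every large value.

Let $A$ be as in Lemma \ref{barrier}, let $R$ be large, and put $R_i=(4A)^iR$ for $0\le i\le n$. Choose $t_i>t_0$ with $R(U_{t_i})=R_i$, and let $u_i$ be the function which Lemma \ref{barrier} provides for $U_{t_i}$. The smallest of these domains is $U_{t_n}$. So all the $u_i$ are defined on $W\setminus\{p\}$ for one Stein neighbourhood $W\subset U_{t_n}$ of the hull of $L$ in $U_{t_n}$. By \eqref{ow}, $p\in\widehat K_W$. With $\ve=C(\log R)^n/R$ we have $u_i\ge-\ve$ where $T\le R_i/A$.

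Put $v_0=u_0$, and for $0\le i<n$ define
$$
v_{i+1}=\begin{cases}\max(2\ve v_i,\ u_{i+1}-\ve)&\text{where }T<4R_i,\\ u_{i+1}-\ve&\text{where }T>3R_i.\end{cases}
$$
By induction, $v_i\le-1$ where $T\ge3R_i$. On the overlap we therefore have
$$2\ve v_i\le-2\ve\le u_{i+1}-\ve,$$
so the two definitions agree. Thus each $v_i$ is plurisubharmonic and nonpositive. For large $R$ the set $L$ lies in $\{T\le R/A\}$, and then $v_i\ge-(2\ve)^{i+1}$ on $L$.

Apply Proposition \ref{twoconstants} to $v_n$, with $N=\{T\ge3R_n\}\cup\{p\}$. By \eqref{volume},
$$\Bigl(\frac{(\log R)^n}{R}\Bigr)^{n+1}\ge\frac{c}{R^n},$$
with $c>0$ independent of $R$. This is false for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
Fix $s<1$ and a compact set $K\subset\Om_s$. It suffices to show that $t\mapsto\widehat K_{\Om_t}$ is locally constant on $[s,1]$.

Let $t>s$. The compact set $\widehat K_{\Om_t}$ lies in $\Om_{t'}$ for all $t'<t$ close to $t$. By \eqref{ow}, $\widehat K_{\Om_{t'}}=\widehat K_{\Om_t}$ for these $t'$.

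Let $t<1$, and let $F=\bigcap_{t'>t}\widehat K_{\Om_{t'}}$. The regular and parabolic points of $F$ lie in $\Om_t$ by Theorem \ref{sequence}, and so do its cusps by Lemma \ref{nocusp}. Hence $F\subset\Om_t$. By compactness, $\widehat K_{\Om_{t'}}\subset\Om_t$ for all $t'>t$ close to $t$. By \eqref{ow} again, $\widehat K_{\Om_{t'}}=\widehat K_{\Om_t}$ for these $t'$.
\end{proof}

\end{document}
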